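\documentclass[10pt,reqno]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A short proof of the duality and the scaling limit for the $\Lambda$-asymmetric Moran model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\Lambda$-asymmetric Moran model of Gonz\'alez Casanova, Kurt and P\'erez, two types compete, and one of them tends to replace larger parts of the population when it reproduces. Their main result is a pathwise duality with an ancestral process, together with the large population limits of both processes. We give a shorter, self-contained proof. The duality is an equivalence of two set inclusions, checked for a single reproduction event. For the limit, we drive the finite populations by the Poisson noise of the limiting SDE, which they then solve up to a small error. One stability estimate gives existence of the solution, its uniqueness, and convergence to it. Finally, we derive their series for the fixation probability by telescoping, show that it needs a convergence hypothesis, and give a recursion that needs none.
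\end{abstract}

\end{frontmatter}

\section{Introduction}

The genetic composition of a population can be computed in two ways: by following the types forward in time, or by tracing a sample back to its ancestors. Duality expresses the agreement of the two answers. For neutral populations in which one family can replace a positive fraction of all individuals, it links the $\Lambda$-coalescents \cite{Pitman,Sagitov} to a stochastic differential equation with jumps \cite{BLG}.

Under selection, the parent of an individual depends on types that are not yet known when one goes backward. Krone and Neuhauser \cite{KN} resolved this by following all potential ancestors in their ancestral selection graph. Etheridge, Griffiths and Taylor \cite{EGT} found a dual process for Moran models with selection and large families, starting from a stationary distribution.

Gonz\'alez Casanova, Kurt and P\'erez \cite{GKP} built an ancestral selection graph for two types whose reproduction measures are stochastically ordered. Their main result consists of the pathwise duality and its scaling limit (Corollary 4.6 and Propositions 6.1 and 6.3--6.5 of the arXiv version, whose numbering we use). They solve the limiting equation by a theorem of Li and Pu \cite{LP}, which rests on tightness, a martingale problem and a representation theorem. They then prove convergence by expanding the generators and applying a limit theorem for Feller processes. The moment duality takes a further generator computation. More recent work \cite{CHV,Hummel} treats general selective drifts and environments by Bernstein duality, but not jumps whose size depends on the type of the parent.

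Our aim is to prove this result with fewer tools. We observe that the frequency in a population of size $N$ is itself a solution of the limiting equation, up to a sampling error of small variance. A single inequality, Lemma \ref{lem:stab}, says that any two such approximate solutions are close. Existence, pathwise uniqueness and the scaling limit follow from it, and the moment duality is the limit of the finite one. Beyond elementary facts on Markov chains, we use only It\^o calculus for Poisson integrals \cite[Chapter II]{IW}, the inequalities of Doob and Gronwall, and Scheff\'e's lemma. The convergence obtained is in mean square, uniformly on bounded intervals and with a rate.

Several ingredients are borrowed. The graph and the quantile coupling are those of \cite{GKP}. Dualising one event at a time is the method of Harris \cite{Harris}, see also Sturm and Swart \cite{SS}. For sampling duality and its passage to moment duality see \cite{Moehle,GS}. Approximating Markov chains pathwise through their Poisson noise goes back to Kurtz \cite{Kurtz}. The stability estimate is of Yamada--Watanabe type \cite{YW}. It uses monotone jump maps as in Dawson and Li \cite{DL} and \cite[Lemma 3.1]{LP}, and its logarithmic rate is familiar from Euler schemes \cite{GR,LT}. Our contribution is to let this one estimate carry the whole limit theorem.

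Two statements of \cite{GKP} are false in the generality in which they are printed, and we prove corrected versions. The truncation used there discards all purely selective events, so the limit is a different process when such events occur (Remark \ref{rem:trunc}). Our theorem covers that truncation whenever the statement is true, and covers every measure after a small change of truncation. The series for the fixation probability in \cite[Proposition 7.2]{GKP}, modelled on Griffiths \cite{Griff}, can diverge (Example \ref{ex:div}). We prove it under a convergence hypothesis and supply a formula that holds without one.

Section \ref{sec:model} recalls the model and Section \ref{sec:asg} constructs the graph. The duality is proved in Section \ref{sec:dual} and the scaling limits in Section \ref{sec:limit}. Section \ref{sec:fix} concerns fixation, and the appendix contains the proof of the stability estimate.

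\section{The $\Lambda$-asymmetric Moran model}\label{sec:model}

Write $[N]=\{1,\dots,N\}$ and $\beta_{n,k}(y)=\binom nk y^k(1-y)^{n-k}$. Let $\Lambda^\ominus,\Lambda^\oplus$ be finite measures on $[0,1]$.

\begin{defn}[\cite{GKP}]
Each of $N$ individuals has type $\ominus$ or $\oplus$. An individual of type $\tau$ reproduces with strength $y$ at rate $\Lambda^\tau(dy)/N$. Every other individual is then replaced, independently with probability $y$, by an offspring of type $\tau$.
\end{defn}

The frequency $X^N$ of type $\ominus$ is a Markov chain on $\{0,1/N,\dots,1\}$. For $k\ge1$ it jumps
\begin{equation}\label{eq:rates}
x\mapsto\begin{cases}
x+k/N&\text{at rate } x\int\beta_{N(1-x),k}\,d\Lambda^\ominus,\\[2pt]
x-k/N&\text{at rate } (1-x)\int\beta_{Nx,k}\,d\Lambda^\oplus .
\end{cases}
\end{equation}
Mass at $0$ does not affect these rates.

\section{Coupling and the ancestral selection graph}\label{sec:asg}

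We first put both reproduction mechanisms on the triangle $\Delta=\{(y,z):y,z\ge0,\ y+z\le1\}$.

\begin{lem}\label{lem:coupling}
Suppose that $\Lambda^\ominus[a,1]\le\Lambda^\oplus[a,1]$ for all $a\in[0,1]$. There is a finite measure $\Lambda$ on $\Delta$ whose images under $(y,z)\mapsto y$ and $(y,z)\mapsto y+z$ agree on $(0,1]$ with $\Lambda^\ominus$ and $\Lambda^\oplus$. If the two total masses are equal, they agree on $[0,1]$.
\end{lem}

\begin{proof}
For $0<w<\Lambda^\oplus[0,1]$ let $Q^\tau(w)=\min\{a\in[0,1]:\Lambda^\tau(a,1]\le w\}$. Then $Q^\tau(w)>a$ if and only if $w<\Lambda^\tau(a,1]$. Hence $Q^\ominus\le Q^\oplus$, and $\{Q^\tau>a\}$ has Lebesgue measure $\Lambda^\tau(a,1]$. Take for $\Lambda$ the image of Lebesgue measure under $(Q^\ominus,Q^\oplus-Q^\ominus)$.
\end{proof}

Conversely, every finite measure $\Lambda$ on $\Delta$ defines a Moran model through its two images. We fix such a measure until the end of Section \ref{sec:dual}.

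\begin{defn}[Ancestral selection graph, \cite{GKP}]
Events $(t,i,y,z,v)$ form a Poisson process on $\R_+\times[N]\times\Delta\times[0,1]^N$ with intensity $dt\otimes\mathrm{unif}\otimes\Lambda\otimes dv$. For each event put
\[
V=\{j:v_j\le y\}\subset W=\{j:v_j\le y+z\}.
\]
Neutral arrows lead from the parent $i$ to $V$, and selective arrows from $i$ to $W\setminus V$.
\end{defn}

A parent of type $\ominus$ uses only its neutral arrows, and a parent of type $\oplus$ uses all of them. So an event changes the set $K$ of individuals of type $\ominus$ into
\[
F(K)=\begin{cases}K\cup V&\text{if } i\in K,\\ K\setminus W&\text{if } i\notin K.\end{cases}
\]
Let $K_t$ be obtained from $K_0$ by applying, in order, the maps $F$ of the events in $[0,t]$.

\begin{prop}
The process $|K_t|/N$ is the Markov chain $X^N$.
\end{prop}

\begin{proof}
Let $|K|=Nx$. With probability $x$ the parent lies in $K$, and $K$ gains a $\mathrm{Bin}(N(1-x),y)$ number of elements. Otherwise it loses a $\mathrm{Bin}(Nx,y+z)$ number. The resulting rates depend only on $x$ and equal \eqref{eq:rates}.
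\end{proof}

\section{Ancestral process and duality}\label{sec:dual}

Going backward, a line hit by a neutral arrow moves to the parent. A line hit by a selective arrow is kept, and the parent is added. So an event changes a set $S$ of potential ancestors into
\[
G(S)=\begin{cases}(S\setminus V)\cup\{i\}&\text{if } S\cap W\ne\emptyset,\\ S&\text{if } S\cap W=\emptyset.\end{cases}
\]
Fix $T>0$ and a nonempty sample $S_0\subset[N]$. Let $S_t$ be obtained by applying the maps $G$ of the events in $[T-t,T]$, the latest first. The ancestral line counting process is $A^N_t=|S_t|$.

\begin{prop}
The process $A^N$ is a Markov chain on $[N]$ with rates
\begin{equation}\label{eq:qN}
\begin{aligned}
q_N(n,n+1)&=\Big(1-\frac nN\Big)\int\big[(1-y)^n-(1-y-z)^n\big]\,d\Lambda,\\
q_N(n,n-k)&=\int\Big[\frac nN\beta_{n-1,k}(y)+\Big(1-\frac nN\Big)\beta_{n,k+1}(y)\Big]\,d\Lambda,\qquad 1\le k<n.
\end{aligned}
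\end{equation}
\end{prop}

\begin{proof}
Time reversal preserves the Poisson process. Let $|S|=n$. If $i\in S$, which has probability $n/N$, then $S$ loses the elements of $V\cap(S\setminus\{i\})$, whose number is $\mathrm{Bin}(n-1,y)$. If $i\notin S$, the size becomes $n-k$ when $|S\cap V|=k+1$, and $n+1$ when $S$ meets $W$ but not $V$.
\end{proof}

Let $s_N(x,n)=\binom{Nx}{n}\big/\binom Nn$. This is the probability that a set of size $n$ lies in a set of size $Nx$, when either one is fixed and the other is a uniform subset of $[N]$.

\begin{theorem}[Duality]\label{thm:dual}
For every realisation of the graph and all $K_0,S_0$,
\begin{equation}\label{eq:pathwise}
S_0\subset K_T\iff S_T\subset K_0 .
\end{equation}
Consequently, for all $x\in\{0,1/N,\dots,1\}$ and $n\in[N]$,
\begin{equation}\label{eq:sampling}
\E_x\big[s_N(X^N_T,n)\big]=\E_n\big[s_N(x,A^N_T)\big].
\end{equation}
\end{theorem}

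\begin{proof}
For one event, $S\subset F(K)$ is equivalent to $G(S)\subset K$. Indeed, if $i\in K$, both say that $S\setminus V\subset K$. If $i\notin K$, both say that $S\subset K$ and $S\cap W=\emptyset$. Applying this to each event gives \eqref{eq:pathwise}.

Now choose $K_0$ and $S_0$ uniformly with sizes $Nx$ and $n$, independently of each other and of the graph. Then $S_0$ is independent of $K_T$, and $K_0$ is independent of $S_T$. The two sides of \eqref{eq:sampling} are therefore the probabilities of the two sides of \eqref{eq:pathwise}.
\end{proof}

\section{Scaling limits}\label{sec:limit}

From now on $\Lambda$ is a $\sigma$-finite measure on $\Delta$ with
\[
\kappa:=\int(y^2+z)\,d\Lambda<\infty,\qquad\text{and we put}\quad\sigma:=\int z\,d\Lambda .
\]
Let $\mu$ be the product of $\Lambda$ with Lebesgue measure on $[0,1]$ and on $[0,1]^\N$. Its points are written $e=(y,z,u,v)$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Let $\Pi$ be a Poisson random measure with intensity $dt\,\mu(de)$, and $\tilde\Pi$ its compensated version. For $x\in[0,1]$ define
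\[
g(x,e)=y(1-x)1_{\{u\le x\}}-(y+z)x1_{\{u>x\}},\qquad \ell(x)=x(1-x),
\]
and let both functions vanish for $x\notin[0,1]$. The limiting equation of \cite{GKP}, started from $x_0\in[0,1]$, is
\begin{equation}\label{eq:sde}
Y_t=x_0+\int_0^t\!\!\int g(Y_{s-},e)\,\tilde\Pi(ds,de)-\int_0^t\sigma\ell(Y_s)\,ds .
\end{equation}
It does not involve the marks $v$, which are reserved for the finite populations.

We have $|g|\le y+z$ and $\int_0^1g\,du=-z\ell(x)$. Moreover, for $0\le x'\le x\le1$,
\[
g(x,e)-g(x',e)=\begin{cases}-y(x-x')&\text{if } u\le x',\\ y(1-x)+(y+z)x'\in[0,y+z]&\text{if } x'<u\le x,\\ -(y+z)(x-x')&\text{if } u>x.\end{cases}
\]
Since $(y+z)^2\le2(y^2+z)$, this gives the two properties on which everything rests:
\begin{gather}
x\mapsto x+g(x,e)\ \text{ is a non-decreasing map of $[0,1]$ into itself},\label{eq:mono}\\
\|g(x,\cdot)-g(x',\cdot)\|^2\le4\kappa|x-x'|.\label{eq:holder}
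\end{gather}

\begin{defn}
An adapted c\`adl\`ag process $X$ with values in $[0,1]$ is an \emph{$\eps$-solution} if
\begin{equation}\label{eq:approx}
X_t=X_0+\int_0^t\!\!\int\big(g(X_{s-},e)+\eta_s(e)\big)\tilde\Pi(ds,de)-\int_0^t\big(\sigma\ell(X_s)+\zeta_s\big)ds
\end{equation}
for some predictable $\eta$ and $\zeta$, where $|X_0-x_0|$, $\|\eta_s\|$ and $|\zeta_s|$ are all at most $\eps$.
\end{defn}

\begin{lem}[Stability]\label{lem:stab}
There is a constant $C$, depending only on $\kappa$ and $T$, such that for $0<\eps<1$ any two $\eps$-solutions satisfy
\[
\E\Big[\sup_{t\le T}|X_t-X'_t|^2\Big]\le\frac{C}{\log(1/\eps)} .
\]
\end{lem}

The proof is in \ref{app:stab}. To apply the lemma, choose Borel sets $\Delta_N\subset\Delta$ with $\Lambda(\Delta_N)<\infty$ and
\begin{equation}\label{eq:trunc}
\delta_N:=\frac1N\int_{\Delta_N}y\,d\Lambda+\int_{\Delta\setminus\Delta_N}(y^2+z)\,d\Lambda\longrightarrow0 .
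\end{equation}
One choice is $\Delta_N=\{y^2+z>N^{-\alpha}\}$ with $0<\alpha<1$, since then $\Lambda(\Delta_N)\le\kappa N^\alpha$. Let $\chi_N(e)$ be the indicator of $(y,z)\in\Delta_N$, and put $\eps_N=(3\delta_N+(\sigma+1)/N)^{1/2}$. We consider only $N$ so large that $\eps_N<1$.

\begin{prop}\label{prop:sde}
Equation \eqref{eq:sde} has a pathwise unique strong solution $Y$, and $Y$ takes values in $[0,1]$.
\end{prop}

\begin{proof}
Let $Z^N$ start at $x_0$ and jump by $g(Z^N_{t-},e)$ at the atoms $(t,e)$ of $\Pi$ with $\chi_N(e)=1$. These atoms arrive at a finite rate. Compensating them shows that $Z^N$ satisfies \eqref{eq:approx} with
\begin{equation}\label{eq:errors}
\eta_s=-(1-\chi_N)\,g(Z^N_{s-},\cdot),\qquad \zeta_s=-\ell(Z^N_{s-})\int_{\Delta\setminus\Delta_N}z\,d\Lambda .
\end{equation}
Here $\|\eta_s\|^2\le2\delta_N$ and $|\zeta_s|\le\delta_N$, so $Z^N$ is an $\eps_N$-solution. By Lemma \ref{lem:stab} the sequence $(Z^N)$ is Cauchy in mean square, uniformly on bounded intervals. Its limit $Y$ is c\`adl\`ag, $[0,1]$-valued, and adapted to the augmented filtration of the points $(t,y,z,u)$. By \eqref{eq:holder} and It\^o's isometry we may pass to the limit in \eqref{eq:approx}, so $Y$ solves \eqref{eq:sde}.

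Any solution stays in $[0,1]$. To see this, apply It\^o's formula to $\mathrm{dist}(Y_t,[0,1])^3$. Every integrand vanishes, by \eqref{eq:mono} inside $[0,1]$ and because $g=\ell=0$ outside. Any two solutions are therefore $\eps$-solutions for every $\eps>0$, and Lemma \ref{lem:stab} shows that they coincide.
\end{proof}

Let $Y^N$ and $A^N$ be the frequency process and the ancestral process of the Moran model with $N$ individuals and measure $\Lambda|_{\Delta_N}$. We start them at $\lfloor Nx_0\rfloor/N$ and at a fixed $n\in\N$, respectively.

\begin{theorem}[Scaling limit]\label{thm:limit}
The processes $Y^N$ can be constructed from $\Pi$ in such a way that
\[
\E\Big[\sup_{t\le T}|Y^N_t-Y_t|^2\Big]\le\frac{C}{\log(1/\eps_N)}\longrightarrow0 .
\]
In particular, $Y^N\to Y$ weakly in $\mathbb D([0,T],[0,1])$.
\end{theorem}

\begin{proof}
Think of the individuals as relabelled after each event so that those of type $\ominus$ come first. That is, at each atom with $\chi_N(e)=1$ let $Y^N$ jump from $x$ by
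\[
g_N(x,e)=\frac{1_{\{u\le x\}}}{N}\sum_{j=Nx+1}^{N}1_{\{v_j\le y\}}-\frac{1_{\{u>x\}}}{N}\sum_{j=1}^{Nx}1_{\{v_j\le y+z\}} .
\]
This chain has the required rates \eqref{eq:rates}. For fixed $(y,z,u)$, the variable $g_N(x,e)$ has mean $g(x,e)$ and variance at most $(y+z)/N$. So $Y^N$ satisfies \eqref{eq:approx} with errors of the form \eqref{eq:errors}, except that $\eta$ contains the additional term $\chi_N(g_N-g)$. This term is supported where the other one vanishes, and its squared norm is at most $\delta_N+\sigma/N$. Hence $Y^N$ is an $\eps_N$-solution. So is $Y$, and Lemma \ref{lem:stab} applies.
\end{proof}

\begin{remark}\label{rem:trunc}
In \cite[Proposition 6.3]{GKP} the truncation is $\Delta_N=\{y^2>N^{-\alpha}\}$ with $0<\alpha<1/2$. It satisfies \eqref{eq:trunc} exactly when $\Lambda\{y=0<z\}=0$. Otherwise Theorem \ref{thm:limit} applies to $\Lambda|_{\{y>0\}}$, and the limit has a smaller selection coefficient $\sigma$ than $Y$. For instance, if $\Lambda=\delta_{(0,1/2)}$ and $0<x_0<1$, this truncation makes every $Y^N$ constant, whereas $Y$ is not.
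\end{remark}

Now let $A$ be the Markov chain on $\N$, started at $n$, with rates
\[
b_m:=q(m,m+1)=\int\big[(1-y)^m-(1-y-z)^m\big]d\Lambda,\qquad q(m,m-k)=\int\beta_{m,k+1}(y)\,d\Lambda
\]
for $1\le k<m$. Since $b_m\le\sigma m$, comparison with a Yule process shows that $A$ does not explode.

\begin{prop}\label{prop:anc}
The law of $A^N$ on $\mathbb D([0,T],\N)$ converges in total variation to that of $A$.
\end{prop}

\begin{proof}
For $k\ge1$ we have $\beta_{m-1,k}(y)\le2^my$ and $\beta_{m,k+1}(y)\le2^my^2$, and the integrand of $b_m$ is at most $mz$. So by \eqref{eq:trunc}, the rates \eqref{eq:qN} for $\Lambda|_{\Delta_N}$ converge to the rates $q$. The total rate $q_N(m)$ out of $m$, a sum of $m$ terms, converges too.

A path $\omega$ with successive states $n=n_0,\dots,n_k$ has, with respect to Lebesgue measure on its jump times, the density
\[
\exp\Big(-\int_0^Tq_N(\omega_s)\,ds\Big)\prod_{j=1}^kq_N(n_{j-1},n_j).
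\]
These densities converge pointwise to that of $A$, which has total mass one because $A$ does not explode. Scheff\'e's lemma completes the proof.
\end{proof}

\begin{prop}[Moment duality]\label{prop:moment}
For all $x\in[0,1]$, $n\in\N$ and $t\ge0$, we have $\E_x[Y_t^n]=\E_n[x^{A_t}]$.
\end{prop}

\begin{proof}
Comparing sampling with and without replacement gives $|s_N(x',m)-(x')^m|\le m^2/N$ for $x'\in\{0,1/N,\dots,1\}$ and $m\le N$. Let $N\to\infty$ in \eqref{eq:sampling}, using Theorem \ref{thm:limit} on the left, and Proposition \ref{prop:anc} with bounded convergence on the right.
\end{proof}

\section{Griffiths' series and the probability of fixation}\label{sec:fix}

Assume that $\sigma>0$ and $\int y^2d\Lambda>0$, as the formulas of \cite[Section 7]{GKP} require. By It\^o's formula, $f(Y_t)-\int_0^t\B f(Y_s)ds$ is a martingale for $f\in C^2[0,1]$, where
\[
\B f(x)=\int\big[xf(x+y(1-x))+(1-x)f(x-(y+z)x)-f(x)\big]d\Lambda .
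\]
Add and subtract $(1-x)f(x-yx)$, and write each difference as an integral of $f'$. This gives $\B=\B_0+\B_1$, with a neutral and a selective part
\begin{equation}\label{eq:split}
\begin{aligned}
\B_0f(x)&=\ell(x)\int\!\!\int_0^y\big[f'(x+w(1-x))-f'(x-wx)\big]dw\,d\Lambda,\\
\B_1f(x)&=-\ell(x)\int\!\!\int_0^zf'\big(x(1-y-w)\big)\,dw\,d\Lambda .
\end{aligned}
\end{equation}
The bracket equals $w\int_0^1f''(x(1-w)+wr)\,dr$. After rescaling $w$ to $[0,1]$, \eqref{eq:split} is therefore the Griffiths representation of \cite[Proposition 7.1]{GKP}.

The next lemma says that an almost harmonic function is close to the fixation probability. We write $\|\cdot\|_\infty$ for the supremum over $[0,1]$.

\begin{lem}\label{lem:compare}
Almost surely $Y_t\to Y_\infty\in\{0,1\}$. Let $p(x)=\P_x(Y_\infty=1)$. If $f$ is a polynomial with $f(0)=0$ and $|\B f|\le c\,\sigma\ell$ on $[0,1]$, then $\|f(1)p-f\|_\infty\le c$.
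\end{lem}

\begin{proof}
By \eqref{eq:sde}, $Y$ is a bounded supermartingale and $\E_x\int_0^\infty\sigma\ell(Y_s)ds\le1$. So $Y$ converges and $\ell(Y_\infty)=0$. The bound follows from $f(1)p(x)-f(x)=\E_x\int_0^\infty\B f(Y_s)ds$.
\end{proof}

Define polynomials $H_n$ of degree $n$ by $H_1(x)=x$ and
\begin{equation}\label{eq:H}
2\B_0H_{n+1}=-(n+1)\B_1H_n,\qquad H_{n+1}(0)=0,\quad H_{n+1}(1)=1 .
\end{equation}
They exist and are unique. Indeed, by \eqref{eq:split}, $f\mapsto\B_1f/\ell$ lowers the degree by one, while $f\mapsto\B_0f/\ell$ kills affine functions and lowers every other degree by exactly two. Written in terms of $h_{n-1}=H_n'/n$, \eqref{eq:H} is the relation that defines the polynomials in \cite[Section 7]{GKP}, with the same normalisation. (For the leading coefficient printed there to satisfy this relation, its product must start at $i=0$.) Put $G_n=2^nH_n/n!$.

\begin{prop}\label{prop:series}
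For every $M\ge1$,
\[
\Big\|\,p\sum_{n=1}^M\frac{2^n}{n!}-\sum_{n=1}^MG_n\Big\|_\infty\le\|G_M'\|_\infty .
\]
In particular, if $\|G_M'\|_\infty\to0$, then uniformly in $x\in[0,1]$
\begin{equation}\label{eq:series}
p(x)=\frac1{e^2-1}\sum_{n=1}^\infty\frac{2^n}{n!}H_n(x).
\end{equation}
\end{prop}

\begin{proof}
We have $\B_0G_1=0$ and $\B_0G_{n+1}=-\B_1G_n$. Hence $\B(G_1+\dots+G_M)=\B_1G_M$, which by \eqref{eq:split} is at most $\|G_M'\|_\infty\,\sigma\ell$ in absolute value. Apply Lemma \ref{lem:compare}.
\end{proof}

The derivation in \cite{GKP} starts by expanding $p'$ as a multiple of $\sum_nG_n'$. Our hypothesis asks only that the terms of that series tend to zero uniformly. Without a hypothesis, \eqref{eq:series} is false.

\begin{example}\label{ex:div}
Let $\Lambda=\delta_{(1,0)}+\sigma\delta_{(0,1)}$, which couples $\Lambda^\ominus=\delta_1$ and $\Lambda^\oplus=(1+\sigma)\delta_1$. Fix $x\in(0,1)$ and put $a=\sigma(1-x)$. When $f(0)=0$, we have $\B_0f(x)=xf(1)-f(x)$ and $\B_1f(x)=-af(x)$. Thus $G_{n+1}(x)=x\,2^{n+1}/(n+1)!-aG_n(x)$, and
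\[
(-a)^{-n}G_n(x)=x\sum_{j=1}^n\frac{(-2/a)^j}{j!}\longrightarrow x\big(e^{-2/a}-1\big)\ne0 .
\]
So the series \eqref{eq:series} diverges whenever $\sigma(1-x)\ge1$. The first jump of $Y$ decides fixation here, and $p(x)=x/(1+a)$.
\end{example}

A formula valid in all cases comes from the ancestral process. Expressing fixation probabilities through its stationary law is a standard idea, see \cite{Foucart,BLW}. Since $A$ moves up only in unit steps, cutting it off at a level $L$ gives an explicit recursion. Note that $b_n>0$, and that $q(m,1)=\int y^md\Lambda>0$ for $m\ge2$.

\begin{prop}
For $L\ge2$, let $(\pi^L_n)_{n\le L}$ be the probability vector determined by the downward recursion
\[
b_n\pi^L_n=\sum_{m=n+1}^L\pi^L_m\sum_{j=1}^nq(m,j),\qquad n=L-1,\dots,1,
\]
and let $p_L(x)=\sum_{n=1}^L\pi^L_nx^n$. Then $\|p-p_L\|_\infty\le b_L\pi^L_L/\sigma\to0$ as $L\to\infty$.
\end{prop}

\begin{proof}
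The recursion balances the flow between $\{1,\dots,n\}$ and $\{n+1,\dots,L\}$. So $\pi^L$ is the stationary law of $A$ with the jump from $L$ to $L+1$ removed. If $\A$ is the generator of $A$, this means that for every $\varphi:\N\to\R$
\begin{equation}\label{eq:balance}
\sum_{n=1}^L\pi^L_n\,\A\varphi(n)=b_L\pi^L_L\big(\varphi(L+1)-\varphi(L)\big).
\end{equation}
Take $\varphi(n)=x^n$. Differentiating the moment duality at $t=0$ gives $\A\varphi(n)=\B x^n$. Hence $\B p_L(x)=-b_L\pi_L^L\,x^L(1-x)$, and Lemma \ref{lem:compare} yields the bound.

Next take $\varphi(n)=n$, for which $\A\varphi(n)=b_n-\int(ny-1+(1-y)^n)\,d\Lambda$. The integrand of $b_n$ is at most $\min(1,nz)$, so $b_n/n\to0$ by dominated convergence. By Fatou's lemma, $\limsup_n\A\varphi(n)/n\le-\int y\,d\Lambda<0$. Thus $\A\varphi(n)\le c_1-c_2n$ for all $n$, with constants $c_1,c_2>0$. The right side of \eqref{eq:balance} is nonnegative, so $c_2L\pi^L_L\le c_1$. It follows that $b_L\pi^L_L\le(c_1/c_2)\,b_L/L\to0$.
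\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:stab}}\label{app:stab}

Constants $C$ depend only on $\kappa$ and $T$; recall that $\sigma\le\kappa$. The difference $D=X-X'$ satisfies $|D|\le1$, $|D_0|\le2\eps$ and
\begin{equation}\label{eq:D}
D_t=D_0+\int_0^t\!\!\int(a_s+b_s)\,d\tilde\Pi-\int_0^tc_s\,ds,
\end{equation}
where $a_s=g(X_{s-},\cdot)-g(X'_{s-},\cdot)$, $\|b_s\|\le2\eps$ and $|c_s|\le\sigma|D_s|+2\eps$. By \eqref{eq:mono} and \eqref{eq:holder},
\begin{equation}\label{eq:a}
D_{s-}(D_{s-}+a_s)\ge0,\qquad\|a_s\|^2\le4\kappa|D_{s-}| .
\end{equation}
We use the convex $C^2$ function
\[
\psi(r)=(|r|+\eps)\log\Big(1+\frac{|r|}\eps\Big)-|r|,\qquad\psi''(r)=\frac1{|r|+\eps},
\]
and its Taylor remainder
\[
R(d,a)=\psi(d+a)-\psi(d)-a\psi'(d)=a^2\int_0^1\frac{1-\theta}{|d+\theta a|+\eps}\,d\theta .
\]
By It\^o's formula, whose martingale term is square integrable since $\psi'(D)$ is bounded,
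\begin{equation}\label{eq:ito}
\E\psi(D_t)=\E\psi(D_0)+\E\int_0^t\Big(\int R(D_{s-},a_s+b_s)\,d\mu-c_s\psi'(D_s)\Big)ds .
\end{equation}

If $d(d+a)\ge0$, then $|d+\theta a|\ge(1-\theta)|d|$, and so $R(d,a)\le a^2/(|d|+\eps)$. Using also $\psi''\le1/\eps$, we get for every $b$
\[
R(d,a+b)=R(d,a)+b\big(\psi'(d+a)-\psi'(d)\big)+R(d+a,b)\le\frac{a^2}{|d|+\eps}+\frac{|ab|+b^2/2}{\eps}.
\]
By \eqref{eq:a} and the Cauchy--Schwarz inequality, the $\mu$-integral in \eqref{eq:ito} is at most $4\kappa+4\sqrt\kappa+2$. The drift term satisfies
\[
|c_s\psi'(D_s)|\le(\sigma+2)(|D_s|+\eps)\log\Big(1+\frac{|D_s|}{\eps}\Big)\le(\sigma+2)\big(\psi(D_s)+1\big).
\]
Finally $\psi(D_0)\le D_0^2/(2\eps)\le2$. Gronwall's inequality now gives $\E\psi(D_t)\le C$ for $t\le T$, uniformly in $\eps$.

For $|r|\le1$ we have $\psi(r)\ge|r|\log(|r|/\eps)-|r|\ge|r|\log(1/\eps)-2$. Hence $\E|D_t|\le C/\log(1/\eps)$ for $t\le T$. Applying Doob's inequality and It\^o's isometry to \eqref{eq:D}, and using \eqref{eq:a} once more, we obtain
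\[
\E\Big[\sup_{t\le T}|D_t|^2\Big]\le C\Big(\eps^2+\int_0^T\E|D_s|\,ds\Big)\le\frac C{\log(1/\eps)} .\qquad\square
\]

\end{document}
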